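\documentclass[11pt,reqno]{amsart}
\usepackage{amssymb,amsthm}
\usepackage{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{rem}{Remark}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Lie}{\mathcal{L}}
\newcommand{\ric}{\operatorname{Ric}}
\newcommand{\di}{\operatorname{div}}
\newcommand{\osc}{\operatorname*{osc}}
\newcommand{\Ent}{\operatorname{Ent}}
\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}

\begin{document}

\title[Gradient estimate for $\Delta_{p,f}u=0$]{Cheng--Yau gradient estimate for $p$-harmonic functions under a lower bound on the $\infty$-Bakry--\'Emery curvature}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We study weighted $p$-harmonic functions, $1<p<\infty$, on a complete manifold $(M^n,g,e^{-f}dv)$ with $\ric+\nabla^2f\geq-K$. No bound on $\nabla f$ or on a finite dimensional Bakry--\'Emery tensor is assumed. We prove that a positive solution on a ball of radius $R$ satisfies $|\nabla\log u|\leq C(p)(N/R+\sqrt{NK})$ on the half ball, where $N$ is the doubling exponent of the measure, or $N=n+\osc f$. This extends the strong Liouville theorem of Munteanu and Wang to every $p$, with a constant independent of the dimension. For an arbitrary potential $f$ we extend Brighton's Liouville theorem to every $p$, and we find the sharp gradient bound for bounded entire solutions, with its equality case.
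\end{abstract}
\maketitle

\section{Introduction}

A bound for the logarithmic gradient of positive solutions is one of the most useful consequences of a lower Ricci bound: it contains both the Harnack inequality and the strong Liouville theorem. This paper deals with such bounds for the equation
\begin{equation}\label{eq}
\Delta_{p,f}u:=e^{f}\di\big(e^{-f}|\nabla u|^{p-2}\nabla u\big)=0,\qquad 1<p<\infty,
\end{equation}
on a complete connected Riemannian manifold $(M^n,g)$ with a smooth potential $f$. We write $d\mu=e^{-f}dv$, and $\ric_f=\ric+\nabla^2f$ for the $\infty$-Bakry--\'Emery tensor.

When $f$ is constant and $p=2$, the estimate is due to Yau \cite{Yau} and Cheng--Yau \cite{CY}. Kotschwar--Ni \cite{KN} treated all $p$ under a lower bound on the sectional curvature, and Wang--Zhang \cite{WZ} showed by Moser iteration that a Ricci bound suffices. For nonconstant $f$, the estimate is known when a finite dimensional tensor $\ric_f-\frac{1}{k-n}df\otimes df$, $n<k<\infty$, is bounded below; see Li \cite{Li} for $p=2$ and Dung--Dat \cite{DD} for all $p$. Schulz--Violo \cite{SV} proved it on finite dimensional RCD spaces, and Dong--Lin--Zheng \cite{DLZ} for bounded drifts. In all these settings the Bochner inequality contains a dimensional term.

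When only $\ric_f$ is bounded below, as on gradient Ricci solitons, this term is lost. For $p=2$ and $\ric_f\geq0$, Brighton \cite{Bri} nevertheless proved that bounded solutions are constant. Munteanu--Wang \cite{MW} extended this to positive solutions of subexponential growth. They also proved that every positive entire solution satisfies $|\nabla\log u|\leq C(n)a$ if $f$ has linear growth rate $a$. Again for $p=2$, Jiang \cite{J} obtained a local estimate from doubling, the Poincar\'e inequality and a dimension-free curvature condition.

It is natural to ask whether the theorems of Brighton and Munteanu--Wang hold for $p\neq2$. Their proofs use the maximum principle with a radial cut-off function. For $p\neq2$ this requires a bound on the Hessian of the distance, which $\ric_f$ does not give. The proof of Wang--Zhang avoids this Hessian but needs the dimensional term. To our knowledge the question has remained open; the Liouville theorems of Seo--Yun \cite{SY} under $\ric_f\geq0$ assume global integrability. We answer it affirmatively. Our main result is the following local estimate.

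\begin{thm}\label{t1}
Let $(M,g,\mu)$ be complete with $\ric_f\geq-Kg$, $K\geq0$. Suppose that, for some $N\geq1$,
\begin{equation}\label{doub}
\mu(B(x,2s))\leq2^N\mu(B(x,s))\qquad\text{whenever }d(o,x)+2s\leq R .
\end{equation}
Then every positive solution of \eqref{eq} on $B(o,R)$ satisfies
\begin{equation}\label{main}
\sup_{B(o,R/2)}\frac{|\nabla u|}{u}\leq C(p)\Big(\frac NR+\sqrt{NK}\Big),
\end{equation}
where $C(p)$ depends only on $p$.
\end{thm}

In particular, the oscillation of the potential acts as an additional dimension.

\begin{cor}\label{c2}
Let $(M^n,g,\mu)$ be complete with $\ric_f\geq-Kg$, $K\geq0$. Then every positive solution of \eqref{eq} on $B(o,R)$ satisfies \eqref{main} with
\[
N=n+\osc_{B(o,R)}f .
\]
\end{cor}

\begin{cor}\label{c3}
Let $(M,g,\mu)$ be complete with $\ric_f\geq0$, and set $a=\liminf_{R\to\infty}R^{-1}\osc_{B(o,R)}f$. Then every positive solution of \eqref{eq} on $M$ satisfies $|\nabla\log u|\leq C(p)a$. If $f$ has sublinear growth, every positive solution is constant.
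\end{cor}

\begin{rem}
We comment on these estimates.
\begin{enumerate}
\item They give more than \cite{MW} also for $p=2$. Corollary \ref{c2} is local, and the constant in Corollary \ref{c3} does not depend on $n$. For the dependence on the dimension in Euclidean space see Peres--Wang \cite{PW}.
\item The linear dependence on $\osc f$ is optimal. On $\R$ with $f(s)=\alpha s$, $\alpha>0$, the solution $u=e^{\alpha s/(p-1)}$ has $|\nabla\log u|=\alpha/(p-1)$.
\item The terms $n/R$ and $\sqrt{nK}$ also have the right order. This is shown by $|x-x_0|^{(p-n)/(p-1)}$ on $\R^n$, with $|x_0|=R$, and by $x_n^{(n-1)/(p-1)}$ on the hyperbolic half-space.
\end{enumerate}
\end{rem}

The next two theorems assume nothing about $f$ beyond the curvature bound. If $\ric_f\geq0$, the number $h=\limsup_{R\to\infty}R^{-1}\log(1+\mu(B(o,R)))$ is finite (Lemma \ref{comp}).

\begin{thm}\label{t4}
Let $(M,g,\mu)$ be complete with $\ric_f\geq0$, and let $u$ solve \eqref{eq} on $M$.
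\begin{enumerate}
\item If $u>0$ and $\sigma=\liminf_{R\to\infty}R^{-1}\sup_{B(o,R)}\log(1+u)$ is finite, then
\[
|\nabla\log u|\leq C(p)\sqrt{\sigma(\sigma+h)} .
\]
In particular, positive solutions of subexponential growth are constant.
\item If
\[
\liminf_{R\to\infty}\frac{\sqrt{\log(2+\mu(B(o,R)))}}{R}\,\sup_{B(o,R)}|u|=0,
\]
then $u$ is constant. This holds whenever $\sup_{B(o,R)}|u|=o(\sqrt R)$.
\end{enumerate}
\end{thm}

The example $e^{\alpha s/(p-1)}$ shows that subexponential growth cannot be relaxed in (1). We do not claim that the rate in (2) is optimal. Let $\Phi$ denote the standard Gaussian distribution function.

\begin{thm}\label{t5}
Let $(M,g,\mu)$ be complete with $\ric_f\geq-Kg$, $K\geq0$, and let $0<u<1$ solve \eqref{eq} on $M$. Then
\begin{equation}\label{sharp}
|\nabla\Phi^{-1}(u)|\leq\sqrt{\frac{K}{p-1}} .
\end{equation}
If $K>0$, equality holds at some point if and only if $M$ is a Riemannian product $\R\times\Sigma$ with
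\[
f(s,z)=-\frac K2s^2+f_\Sigma(z),\qquad u(s,z)=\Phi\Big(s\sqrt{\frac K{p-1}}\Big).
\]
\end{thm}

For $p=2$, inequality \eqref{sharp} is a consequence of the reverse isoperimetric inequality for the heat semigroup, which goes back to Bakry--Ledoux \cite{BL}.

Let us describe the proof of Theorem \ref{t1}. We apply the linearised operator to the gradient of $u^\varepsilon$, a quantity used in \cite{Bri,MW}, and we integrate as in \cite{WZ}. The indefinite terms are absorbed by a large power of the gradient, a device used by He--Wang--Wei \cite{HWW} for the Lane--Emden equation. Here the power is of the order of $N+\osc\log u$. To keep all constants free of the dimension, we replace the Sobolev inequality by an entropy inequality deduced from the HWI inequality. On a suitably chosen ball, rescaled to radius one, this gives
\[
|\nabla\log u|\leq C(N+\osc\log u)\quad\text{at the centre}.
\]
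The oscillation is then removed by an Alexandrov--Bakelman--Pucci argument, which uses only $\ric_f$ and doubling.

Section 2 collects the quoted results and computes the linearised operator. Section 3 contains the proofs of the results above.

\section{Preliminaries}

All integrals are taken with respect to $\mu$. We put $\di_fX=\di X-\la\nabla f,X\ra$ and $\Delta_f=\di_f\nabla$. Unless stated otherwise, $C$ is a positive constant depending only on $p$, which may change from line to line.

\begin{defn}
A function $u\in W^{1,p}_{loc}(\Omega)$ is a solution of \eqref{eq} on an open set $\Omega$ if $\int|\nabla u|^{p-2}\la\nabla u,\nabla\psi\ra=0$ for all $\psi\in C_0^\infty(\Omega)$.
\end{defn}

Solutions belong to $C^{1,\alpha}_{loc}$ \cite{DiB,Tol}, and hence are smooth on the open set $\{\nabla u\neq0\}$. We need no further regularity.

For a probability density $\rho$ with respect to $\mu$, let $\Ent(\rho)=\int\rho\log\rho$. We use the HWI inequality of Otto--Villani \cite{OV} in the following form, where $W_2$ is the quadratic Wasserstein distance.

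\begin{lem}[{\cite[Corollary 20.13]{V}}]\label{hwi}
Let $M$ be complete with $\ric_f\geq-Kg$. Let $\psi^2$ and $\rho$ be bounded, compactly supported probability densities, with $\psi$ Lipschitz, and put $W=W_2(\psi^2\mu,\rho\mu)$. Then
\[
\Ent(\psi^2)\leq\Ent(\rho)+2W\|\nabla\psi\|_{L^2(\mu)}+\frac K2W^2 .
\]
\end{lem}

We also recall two comparison results; see Wei--Wylie \cite{WW} and \cite[Section 2]{MW}.

\begin{lem}\label{comp}
Let $M^n$ be complete with $\ric_f\geq-Kg$, $K\geq0$.
\begin{enumerate}
\item Along a unit speed minimizing geodesic $\gamma$ from $x$, before the cut point, $r=d(x,\cdot)$ satisfies
\[
\Delta_fr\leq\frac{n-1}r+\frac{Kr}3+\frac2{r^2}\int_0^r\big(f(\gamma(s))-f(\gamma(r))\big)\,ds .
\]
\item There is a constant $c_0$, depending on $(M,g,f,o)$, such that $\mu(B(o,R))\leq c_0\exp(c_0R+KR^2/2)$ for all $R>0$.
\end{enumerate}
\end{lem}

Part (1) follows from $\Delta r\leq\frac{n-1}r-r^{-2}\int_0^rs^2\ric(\gamma',\gamma')\,ds$ by two integrations by parts. Part (2) follows by integrating $\partial_r\Delta_fr\leq K$.

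Now let $u$ be a solution. On $\{\nabla u\neq0\}$ set
\[
\nu=\frac{\nabla u}{|\nabla u|},\qquad A=\mathrm{Id}+(p-2)\nu\otimes\nu,\qquad \Lie\psi=\di_f(A\nabla\psi).
\]
Write $\psi_\nu=\la\nabla\psi,\nu\ra$ and $|X|_A^2=\la AX,X\ra$. Then
\begin{equation}\label{ell}
(p-1)\la X,\nu\ra^2\leq|X|_A^2,\qquad\min\{1,p-1\}|X|^2\leq|X|_A^2\leq p|X|^2 .
\end{equation}
Given a smooth positive function $I$ on an interval containing the range of $u$, define
\[
P=\frac{|\nabla u|}{I(u)},\qquad F=\log P .
\]
Below, $I$ and its derivatives are evaluated at $u$.

\begin{lem}\label{boch}
Let $S$ be the shape operator of the level sets of $u$. On $\{\nabla u\neq0\}$,
\begin{equation}\label{id}
\Lie F=|S|^2+\ric_f(\nu,\nu)-(p-1)^2F_\nu^2-p(p-1)I'PF_\nu-(p-1)II''P^2 .
\end{equation}
\end{lem}

\begin{proof}
Put $w=\log|\nabla u|$. Equation \eqref{eq} says that
\begin{equation}\label{divnu}
\di_f\nu=-(p-1)w_\nu .
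\end{equation}
Since $\nabla_\nu\nu=\nabla w-w_\nu\nu$, we get $A\nabla w=\nabla_\nu\nu-(\di_f\nu)\nu$. For every vector field $X$, the Ricci identity gives
\[
\di_f\big(\nabla_XX-(\di_fX)X\big)=\operatorname{tr}\big((\nabla X)^2\big)+\ric_f(X,X)-(\di_fX)^2 .
\]
The endomorphism $\nabla\nu$ takes values in $\nu^\perp$ and restricts to $S$ there, so $\operatorname{tr}((\nabla\nu)^2)=|S|^2$. Thus
\[
\Lie w=|S|^2+\ric_f(\nu,\nu)-(p-1)^2w_\nu^2 .
\]
Let $G=-\log I$ and $b=G'(u)|\nabla u|=-I'P$. Then $A\nabla G(u)=(p-1)b\nu$, and \eqref{divnu} yields
\[
\Lie G(u)=(p-1)\big(G''|\nabla u|^2+(2-p)bw_\nu\big).
\]
Add the last two identities and substitute $w_\nu=F_\nu-b$. The result is
\[
\Lie F=|S|^2+\ric_f(\nu,\nu)-(p-1)^2F_\nu^2+p(p-1)bF_\nu+(p-1)(G''-G'^2)|\nabla u|^2 .
\]
As $G''-G'^2=-I''/I$, this is \eqref{id}.
\end{proof}

\section{Proof of the main theorems}

Throughout this section $M$ is complete and $\ric_f\geq-Kg$ with $K\geq0$.

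\subsection{The integral inequality}

For $m>0$ put
\[
Q_m=(p-1)\Big(-II''-\frac{p^2}mI'^2\Big)P^2 .
\]

\begin{lem}\label{int}
Let $u$ be a solution on $\Omega$, and let $\eta\geq0$ be Lipschitz with compact support in $\Omega$. For all $m\geq4p$ and $t\geq0$,
\begin{equation}\label{key}
\int_{\{P>t\}}P^m\eta^2\Big(\frac m4|\nabla F|_A^2+Q_m-K\Big)\leq\frac{4p}m\int_{\{P>t\}}P^m|\nabla\eta|^2 .
\end{equation}
\end{lem}

\begin{proof}
Let $\chi:[0,\infty)\to[0,1]$ be smooth, nondecreasing and zero in a neighbourhood of $[0,t]$. The vector field $\chi(P)P^m\eta^2A\nabla F$ has compact support in $\{\nabla u\neq0\}$, so its weighted divergence has integral zero. The term containing $\chi'$ is nonnegative. Hence
\[
\int\chi(P)P^m\Big(\eta^2\big(m|\nabla F|_A^2+\Lie F\big)+2\eta\la A\nabla F,\nabla\eta\ra\Big)\leq0 .
\]
Insert \eqref{id}. By \eqref{ell} and Young's inequality,
\begin{align*}
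(p-1)^2F_\nu^2&\leq\frac m4|\nabla F|_A^2,\\
p(p-1)|I'PF_\nu|&\leq\frac m4|\nabla F|_A^2+\frac{p^2(p-1)}mI'^2P^2,\\
2\eta|\la A\nabla F,\nabla\eta\ra|&\leq\frac m4\eta^2|\nabla F|_A^2+\frac{4p}m|\nabla\eta|^2 .
\end{align*}
This gives \eqref{key} with the weight $\chi(P)$ in both integrals. Let $\chi$ increase to the indicator function of $(t,\infty)$. Monotone convergence applies to the term with $|\nabla F|_A^2$, and dominated convergence to the others.
\end{proof}

\subsection{$L^m$ bound of the gradient}

Fix a point $x_0$ and write
\[
B_R=B(x_0,R),\qquad\zeta=\Big(1-\frac{d(x_0,\cdot)}R\Big)_+,\qquad Z=P\zeta .
\]

\begin{lem}\label{Lm}
Let $u$ be a solution in a neighbourhood of $\overline{B_R}$. Suppose that $m\geq4p$ and $Q_m\geq\theta P^2$ on $B_R$, where $\theta>0$. Then
\begin{equation}\label{lm}
\|Z\|_{L^m(\mu)}^2\leq\frac1\theta\Big(K+\frac{4pm}{R^2}\Big)\mu(B_R)^{2/m}.
\end{equation}
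The hypotheses on $m$ and $Q_m$ hold if
\begin{equation}\label{pow}
0<u\leq1\text{ on }\overline{B_R},\quad I(u)=u^{1-\varepsilon},\quad0<\varepsilon\leq\frac12,\quad m\geq\frac{4p^2}\varepsilon,\quad\theta=\frac{(p-1)\varepsilon}4 .
\end{equation}
\end{lem}

\begin{proof}
Take $t=0$ and $\eta=\zeta^{m/2+1}$ in \eqref{key}. Since $|\nabla\eta|^2\leq m^2R^{-2}\zeta^m$, we obtain
\[
\theta\int Z^{m+2}\leq\Big(K+\frac{4pm}{R^2}\Big)\int Z^m .
\]
H\"older's inequality $\|Z\|_{L^m}^{m+2}\leq\mu(B_R)^{2/m}\int Z^{m+2}$ now gives \eqref{lm}. In the case \eqref{pow} we have $P=u^\varepsilon|\nabla\log u|\leq|\nabla\log u|$, and
\[
Q_m=(p-1)\Big(\varepsilon(1-\varepsilon)-\frac{p^2(1-\varepsilon)^2}m\Big)|\nabla\log u|^2\geq\frac{(p-1)\varepsilon}4P^2 .\qedhere
\]
\end{proof}

\subsection{From the $L^m$ bound to a pointwise bound}

In this subsection and the next we work at unit scale. We are given $N\geq1$ and $\Lambda\geq3$, and we assume the following.
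\begin{itemize}
\item[(H1)] $u$ is a positive solution near $\overline{B_\Lambda}$. With $v=\log u$ and $L=|\nabla v(x_0)|$, we have $L>0$ and $|\nabla v|\leq2L$ on $\overline{B_\Lambda}$.
\item[(H2)] $K\Lambda^2\leq N$.
\item[(H3)] $\mu(B(x,t))\leq(2t/s)^N\mu(B(x,s))$ for $x\in\overline{B_1}$ and $0<s\leq t\leq\Lambda-1$.
\end{itemize}
Multiplying $\mu$ and $u$ by constants, we may assume that $\mu(B_1)=1$ and $\max_{\overline{B_1}}u=1$. Put $\omega=\osc_{\overline{B_1}}v$.

\begin{lem}\label{ent}
If $\psi$ is Lipschitz, is supported in $\overline{B_1}$ and satisfies $\int\psi^2=1$, then
\[
\Ent(\psi^2)\leq N\Big(4+\log\Big(1+\frac{\|\nabla\psi\|_{L^2}}N\Big)\Big).
\]
\end{lem}

\begin{proof}
Let $0<s\leq1$. For $x\in\overline{B_1}$ we have $B_1\subset B(x,2)$, so (H3) gives $\mu(B(x,s))\geq(s/4)^N$. The function
\[
\rho(y)=\int\frac{\mathbf 1_{\{d(x,y)<s\}}}{\mu(B(x,s))}\,\psi^2(x)\,d\mu(x)
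\]
is a compactly supported probability density with $\rho\leq(4/s)^N$. The integrand defines a coupling of $\psi^2\mu$ and $\rho\mu$, which shows that their $W_2$ distance is at most $s$. By Lemma \ref{hwi} and (H2),
\[
\Ent(\psi^2)\leq N\log\frac4s+2s\|\nabla\psi\|_{L^2}+\frac N2 .
\]
Choose $s=N/(N+\|\nabla\psi\|_{L^2})$ and note that $\log4+\frac52<4$.
\end{proof}

We use this inequality by differentiating the $L^m$ norm with respect to $m$, as in Gross \cite{G} and Davies--Simon \cite{DS}.

\begin{lem}\label{sup}
There is a constant $c_1=c_1(p)\geq1$, independent of $\Lambda$, such that
\[
L\leq c_1(N+\omega).
\]
\end{lem}

\begin{proof}
Put $\beta=N+\omega$, $\varepsilon=1/(2\beta)$ and $m_0=8p^2\beta$. Take $R=1$ and $I(u)=u^{1-\varepsilon}$, so that \eqref{pow} holds for all $m\geq m_0$. On $B_1$ we have $Z\leq P\leq2L$, while $Z(x_0)\geq e^{-\varepsilon\omega}L\geq e^{-1/2}L$. Since $\mu(B_1)=1$, the function
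\[
\ell(m)=\log\frac{2L}{\|Z\|_{L^m}}
\]
is nonnegative and nonincreasing, and $\ell(\infty)\leq\log2+\frac12$. Lemma \ref{Lm} and $K\leq N$ give
\begin{equation}\label{start}
\|Z\|_{L^{m_0}}\leq C\beta .
\end{equation}
It remains to bound $\ell(m_0)$.

Let $m\geq m_0$. Apply \eqref{key} with $t=0$ and $\eta=\zeta^{m/2}$. Since $Q_m\geq0$ and $K\leq m$,
\[
\int_{\{P>0\}}Z^m|\nabla F|^2\leq C\int P^2Z^{m-2}.
\]
On $\{P>0\}$ we have $|\nabla Z^{m/2}|^2\leq\frac{m^2}2\big(Z^m|\nabla F|^2+P^2Z^{m-2}\big)$. Using $P\leq2L$ and H\"older's inequality, we find
\[
\int_{\{P>0\}}|\nabla Z^{m/2}|^2\leq Cm^2L^2\|Z\|_{L^m}^{m-2}\leq Cm^2e^{2\ell(m)}\int Z^m .
\]
For small $\delta>0$, the function $(Z^{m/2}-\delta)_+$ is Lipschitz and nonzero, with compact support in $B_1\cap\{P>0\}$. Normalize it in $L^2$, apply Lemma \ref{ent}, and let $\delta\to0$. For the density $\rho_m=Z^m/\int Z^m$ this yields
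\[
\Ent(\rho_m)\leq N\Big(4+\log\Big(1+\frac{Cme^{\ell(m)}}N\Big)\Big)\leq N\Big(C+\log\frac mN+\ell(m)\Big).
\]
Direct differentiation gives $-\ell'(m)=m^{-2}\Ent(\rho_m)$. We integrate over $[m_0,\infty)$, using $\ell(m)\leq\ell(m_0)$ and $m_0\geq8N$:
\[
\ell(m_0)-\ell(\infty)\leq\int_N^\infty\frac N{m^2}\Big(C+\log\frac mN\Big)dm+\frac N{m_0}\ell(m_0)\leq C+1+\frac18\ell(m_0).
\]
Thus $\ell(m_0)\leq C$, and \eqref{start} gives $2L=e^{\ell(m_0)}\|Z\|_{L^{m_0}}\leq C\beta$.
\end{proof}

\subsection{Estimate of the oscillation}

The next lemma uses the Alexandrov--Bakelman--Pucci method on manifolds, developed by Cabr\'e \cite{Cab} and Y.~Wang--X.~Zhang \cite{WaZh}; see also Brendle \cite{Bre}. We treat the direction of motion separately, as in \cite[Chapter 14]{V}. This fits equation \eqref{eq}, whose only distinguished direction is that of the gradient.

\begin{lem}\label{abp}
Let $0<\delta\leq1$, and assume \textup{(H1)--(H3)} with $\Lambda=7+72/\delta$. If $\omega\geq\delta L$, then $L\leq c_2N$, where $c_2$ depends only on $p$ and $\delta$.
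\end{lem}

\begin{proof}
\emph{Step 1: the contact set.} Choose $z_\pm\in\overline{B_1}$ with $v(z_+)-v(z_-)\geq\delta L$. Put $E=\overline{B(z_+,\delta/8)}$ and $\lambda=\delta L/18$. Let $\Gamma$ be the compact set of points $x\in\overline{B_{\Lambda-4}}$ which, for some $y\in E$, minimize
\[
v(\cdot)+\frac\lambda2d(\cdot,y)^2\quad\text{over }\overline{B_{\Lambda-4}} .
\]
Let $(x,y)$ be such a pair and write $d=d(x,y)$. By (H1), $v(y)\geq v(z_+)-\delta L/4$. Comparing $x$ with $z_-$, for which $d(z_-,y)\leq3$, we get
\[
v(x)+\frac\lambda2d^2\leq v(z_-)+\frac{\delta L}4\leq v(y)-\frac{\delta L}2 .
\]
A minimizing geodesic from $y$ to $x$ stays in $\overline{B_\Lambda}$, so $v(x)\geq v(y)-2Ld$. It follows that
\begin{equation}\label{dist}
\frac\delta4\leq d\leq\frac{4L}\lambda=\frac{72}\delta .
\end{equation}
In particular, $x$ lies in the open ball $B_{\Lambda-4}$, and $\Gamma\subset B(z_+,\Lambda-1)$.

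Let $\gamma:[0,1]\to M$ be a minimizing geodesic from $x$ to $y$. It minimizes $v(\gamma(0))+\frac\lambda2\int_0^1|\gamma'|^2dt$ among nearby paths ending at $y$. The first variation gives $\nabla v(x)=\lambda\gamma'(0)\neq0$. Therefore the map $T(x)=\exp_x(\lambda^{-1}\nabla v(x))$ is smooth near $\Gamma$, and $E\subset T(\Gamma)$. By the area formula,
\begin{equation}\label{area}
\mu(E)\leq\int_\Gamma J,\qquad J(x)=|\det dT_x|\,e^{f(x)-f(T(x))}.
\end{equation}

\emph{Step 2: the Jacobian.} Take a parallel orthonormal frame along $\gamma$ with $e_1=\gamma'/d$. Let $\mathcal R$ be the matrix of $\mathrm{Rm}(\cdot,\gamma')\gamma'$, so that $\operatorname{tr}\mathcal R=\ric(\gamma',\gamma')$ and $\mathcal R_{11}=0$. Let $Y$ solve
\[
Y''+\mathcal RY=0,\qquad Y(0)=\mathrm{Id},\qquad Y'(0)=\lambda^{-1}\nabla^2v(x).
\]
Then $|\det dT_x|=|\det Y(1)|$. The second variation gives
\[
\lambda^{-1}\nabla^2v(X(0),X(0))+\int_0^1\big(|X'|^2-\la\mathcal RX,X\ra\big)dt\geq0
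\]
for all piecewise smooth fields $X$ with $X(1)=0$.

This implies that $Y(t)$ is invertible for $t<1$. Indeed, suppose that $Y(t_0)\xi=0$ with $t_0<1$. The field $Y\xi$, extended by zero after $t_0$, is a zero of the above nonnegative form. It is then a minimizer, hence of class $C^1$, and so it vanishes identically.

On $[0,1)$ the matrix $U=Y'Y^{-1}$ is symmetric and satisfies $U'=-U^2-\mathcal R$. Define
\[
q(t)=\exp\int_0^tU_{11}\,ds,\qquad j(t)=\log\frac{\det Y(t)}{q(t)}+f(x)-f(\gamma(t)).
\]
Since $U_{11}'=-\sum_iU_{1i}^2$, we have $q''\leq0$ and
\[
j''=-|U|^2+\sum_iU_{1i}^2-\ric_f(\gamma',\gamma')\leq Kd^2\leq N .
\]
Put $\tau=U_{11}(0)=\lambda^{-1}\nabla^2v(\nu,\nu)$. By concavity, $0<q(t)\leq1+\tau t$; in particular $\tau\geq-1$. In terms of $v$, equation \eqref{eq} reads
\[
\Delta_fv+(p-2)\nabla^2v(\nu,\nu)=-(p-1)|\nabla v|^2 .
\]
Since $|\nabla v(x)|=\lambda d$, it follows that
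\[
j'(0)=\lambda^{-1}\big(\Delta_fv-\nabla^2v(\nu,\nu)\big)=-(p-1)(\lambda d^2+\tau).
\]
Letting $t\to1$ in $q\,e^{j}$ and using \eqref{dist}, we arrive at
\[
J(x)\leq(1+\tau)e^{-(p-1)\tau}\exp\Big(\frac N2-(p-1)\lambda d^2\Big)\leq C\exp\Big(\frac N2-\frac{(p-1)\delta^3L}{288}\Big).
\]

\emph{Step 3: conclusion.} By (H3), $\mu(\Gamma)\leq(16\Lambda/\delta)^N\mu(E)$. Inserting the last two bounds in \eqref{area} gives
\[
\frac{(p-1)\delta^3L}{288}\leq\log C+\frac N2+N\log\frac{16\Lambda}\delta .\qedhere
\]
\end{proof}

\subsection{The Cheng--Yau estimate}

\begin{proof}[\bf Proof of Theorem \ref{t1}]
Fix $\delta=1/(2c_1)$ and $\Lambda=7+72/\delta$; both depend only on $p$. With this choice, (H1)--(H3) imply
\begin{equation}\label{unit}
L\leq CN .
\end{equation}
Indeed, if $\omega\geq\delta L$ this is Lemma \ref{abp}. Otherwise Lemma \ref{sup} gives $L\leq c_1N+L/2$.

Let $y\in B(o,R/2)$ with $\nabla u(y)\neq0$. Set $R_0=\min\{R/4,\sqrt{N/K}\}$, with $R_0=R/4$ if $K=0$. Let $x_0$ be a maximum point of
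\[
(R_0-d(y,\cdot))\,|\nabla\log u|\quad\text{on }\overline{B(y,R_0)},
\]
and define $r>0$ by $2\Lambda r=R_0-d(y,x_0)$.

We check (H1)--(H3) for the metric $r^{-2}g$. On $\overline{B(x_0,\Lambda r)}$ we have $R_0-d(y,\cdot)\geq\Lambda r$, so $|\nabla\log u|\leq2|\nabla\log u|(x_0)$ there. This is (H1). Next, $K\Lambda^2r^2\leq KR_0^2\leq N$, which is (H2). Finally, $d(o,x_0)+\Lambda r<R$, so (H3) follows by iterating \eqref{doub}.

By \eqref{unit}, $r|\nabla\log u|(x_0)\leq CN$. Hence
\[
R_0|\nabla\log u|(y)\leq2\Lambda r|\nabla\log u|(x_0)\leq CN,
\]
which is \eqref{main}.
\end{proof}

\begin{proof}[\bf Proof of Corollaries \ref{c2} and \ref{c3}]
Let $N=n+\osc_{B(o,R)}f$ and $y\in B(o,R/2)$. Put $R_1=\min\{R/2,\sqrt{N/K}\}$. If $d(y,x)+t\leq R_1$, Lemma \ref{comp}(1) shows that $r=d(x,\cdot)$ satisfies $\Delta_fr\leq(3N-1)/r$ in $B(x,t)$, away from $x$ and its cut locus. As in the Bishop--Gromov theorem, $s^{-3N}\mu(B(x,s))$ is then nonincreasing for $s\leq t$. Thus \eqref{doub} holds on $B(y,R_1)$ with exponent $3N$, and Theorem \ref{t1} gives
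\[
|\nabla\log u|(y)\leq C\Big(\frac N{R_1}+\sqrt{NK}\Big)\leq C\Big(\frac NR+\sqrt{NK}\Big).
\]
This proves Corollary \ref{c2}. For Corollary \ref{c3}, take $K=0$ and let $R\to\infty$ along a sequence realizing $a$.
\end{proof}

\subsection{Arbitrary potentials}

From now on balls are centred at $x_0=o$. We use the following elementary fact. If nonnegative continuous functions $Z_i$ converge locally uniformly to $Z_\infty$, and $m_i\to\infty$, then
\begin{equation}\label{lim}
\sup_MZ_\infty\leq\liminf_{i\to\infty}\|Z_i\|_{L^{m_i}(\mu)} .
\end{equation}

\begin{proof}[\bf Proof of Theorem \ref{t4}]
(1) Fix $\sigma'>\sigma$. Along a sequence $R\to\infty$ we have $u\leq e^{\sigma'R}$ on $\overline{B_R}$. Apply Lemma \ref{Lm} to $e^{-\sigma'R}u$, in the case \eqref{pow}, with
\[
\varepsilon=\frac1{\sigma'R},\qquad m=(4p^2\sigma'+h)R .
\]
For large $R$ we have $\mu(B_R)\leq e^m$, so $\|Z\|_{L^m}^2\leq C\sigma'(\sigma'+h)$. Moreover, $Z=e^{-1}u^\varepsilon\zeta|\nabla\log u|$ converges locally uniformly to $e^{-1}|\nabla\log u|$. Apply \eqref{lim} and let $\sigma'\to\sigma$.

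(2) We may assume that $M_R=\sup_{B_R}|u|>0$. The solution $(u+2M_R)/(3M_R)$ takes values in $[\frac13,1]$ on $\overline{B_R}$. Apply Lemma \ref{Lm} to it with $\varepsilon=\frac12$ and $m=8p^2+\log(2+\mu(B_R))$. Since $P\geq|\nabla u|/(3M_R)$ on $B_R$, we get
\[
\|\nabla u\|_{L^m(B_{R/2})}\leq\frac{CM_R}R\sqrt{\log(2+\mu(B_R))} .
\]
The right side tends to zero along a sequence $R\to\infty$. For a fixed ball $B$ we have $\|\nabla u\|_{L^1(B)}\leq(1+\mu(B))\|\nabla u\|_{L^m(B)}$, so $\nabla u=0$. The last assertion follows from $h<\infty$.
\end{proof}

\begin{proof}[\bf Proof of Theorem \ref{t5}]
Take $I=\Phi'\circ\Phi^{-1}$. Then
\[
P=|\nabla\Phi^{-1}(u)|,\qquad I'=-\Phi^{-1},\qquad II''=-1 .
\]
To prove \eqref{sharp}, we may replace $u$ by $\delta+(1-2\delta)u$ and let $\delta\to0$ afterwards. So we assume that $I'(u)$ is bounded. Then $Q_m=(p-1)(1-O(1/m))P^2$, uniformly on $M$. By Lemma \ref{comp}(2), there is $c>0$ such that $\mu(B_R)\leq e^{cR^2}$ for large $R$.

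\emph{Step 1: $P$ is bounded.} For large $R$, apply \eqref{lm} with $m=R^2$ and $\theta=(p-1)/2$. Letting $R\to\infty$ and using \eqref{lim}, we find
\[
P_*:=\sup_MP\leq e^c\sqrt{\frac{2(K+4p)}{p-1}}<\infty .
\]

\emph{Step 2: the sharp constant.} We argue in the manner of the weak maximum principle at infinity of Pigola--Rigoli--Setti \cite{PRS}. Suppose that $(p-1)P_*^2>K$. Then there are $t_0\in(0,P_*)$ and $\kappa>0$ such that $Q_m-K\geq\kappa$ on $\{P>t_0\}$ for all large $m$. Fix $t\in(t_0,P_*)$, and take $\eta=\zeta^k$ with $k>1$ in \eqref{key}:
\[
\int_{\{P>t\}}P^m\zeta^{2k}\leq\frac{4pk^2}{\kappa mR^2}\int_{\{P>t\}}P^m\zeta^{2k-2}.
\]
By H\"older's inequality,
\[
\int_{\{P>t\}}P^m\zeta^{2k}\leq\Big(\frac{4pk^2}{\kappa mR^2}\Big)^kP_*^m\,\mu(B_R).
\]
Choose $k=cR^2$ and $m=DR^2$, where $D=4pe^2c^2/\kappa$. The expression in parentheses then equals $e^{-2}$. Fix $R_0$ such that $E=\{P>t\}\cap B_{R_0}$ has positive measure. For large $R$,
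\[
\mu(E)\,t^{DR^2}\Big(1-\frac{R_0}R\Big)^{2cR^2}\leq e^{-cR^2}P_*^{DR^2}.
\]
Take logarithms, divide by $R^2$, and let $R\to\infty$. We get $c\leq D\log(P_*/t)$. Since $D$ does not depend on $t$, this fails for $t$ close to $P_*$. Hence \eqref{sharp} holds.

\emph{Step 3: the equality case.} Return to the original $u$. Let $K>0$, put $P_0=\sqrt{K/(p-1)}$, and suppose that $P=P_0$ at some point. Near any such point, $w=F-\log P_0$ is smooth and nonpositive. By \eqref{id}, for a smooth vector field $X$,
\[
\Lie w+\la X,\nabla w\ra\geq(p-1)P^2-K=K(e^{2w}-1)\geq2Kw .
\]
By the strong maximum principle, the closed set $\{P=P_0\}$ is also open. Thus $P\equiv P_0$, and \eqref{id} gives $S=0$.

The function $s=\Phi^{-1}(u)/P_0$ therefore has unit gradient and totally geodesic level sets. So $\nabla^2s=0$ and $M=\R\times\Sigma$. By \eqref{divnu},
\[
\partial_sf=(p-1)\,\partial_s\log\Phi'(P_0s)=-Ks,
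\]
which gives the stated form of $f$. Conversely, for these $f$ and $u$ the flux $e^{-f}|\partial_su|^{p-1}$ does not depend on $s$. So $u$ solves \eqref{eq}, and equality holds in \eqref{sharp}.
\end{proof}

\end{document}
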